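\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Plex}{\mathbb A}
\newcommand{\PCat}{\mathbf{PCat}}
\newcommand{\Tame}{\mathbf{Tame}}
\newcommand{\TCat}{2\text{-}\mathbf{Cat}}
\newcommand{\Wmin}{\mathcal W_{\min}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
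\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\cosk}{cosk}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The homotopy theory of precategories\\ stops in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A precategory is a strict $\omega$-category without the interchange laws.
  Forest and Mimram proved that polygraphs for precategories form a presheaf
  category, and asked whether they are the cofibrant objects of a folk model
  structure and whether they model homotopy types. We settle both questions.
  We describe the universal folk model structure on precategories. Its cofibrant
  objects are exactly the polygraphs, and its homotopy theory contains that of
  $2$-categories. However, in every model structure of folk type, all mapping
  spaces are $2$-truncated. More generally, omitting any single interchange law
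  from the theory of strict $\omega$-categories truncates all its folk homotopy
  theories. On the presheaf side, we show that the classifying space of a
  polygraph has no nonzero cup product of classes of degree at least two.
  Polygraphs realize every homotopy $2$-type but not every $3$-type, and their
  shape category is not a weak test category. It is not even contractible.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{Higher categories without interchange.}
In a \emph{precategory}, cells can be composed and whiskered, strictly
associatively and unitally, but no interchange law is imposed. In dimension~$2$,
these are the sesquicategories. The omission gives a very good syntax. Cells of
free precategories have unique normal forms~\cite{Makkai,FMGray}, which serve as
data structures in the proof assistant Globular~\cite{BV}. Moreover, Forest and
Mimram~\cite{FM} and Ara\'ujo~\cite{Araujo} proved that polygraphs for
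precategories are the presheaves on a category $\Plex$ of shapes, called
\emph{plexes}. The analogous statement for strict polygraphs is false.

Strict polygraphs, on the other hand, owe much of their usefulness to homotopy
theory: they are the cofibrant objects of the folk model
structure~\cite{LMW,Metayer}. One would like to have the syntax and the homotopy
theory together, and \cite{FM} closes with two questions to this effect. Is there
a folk model structure on precategories whose cofibrant objects are the
polygraphs? Is $\Plex$ a weak test category, so that polygraphs model homotopy
types? Forest and Mimram explain why the usual proofs do not apply, and suspect
that precategories are unsuited to homotopy theory. We answer both questions and
find the same threshold in each: precategories account for homotopy $2$-types,
and not for $3$-types.

\paragraph{Folk model structures.}
The weak equivalences proposed in~\cite{FM} do not have the two-out-of-three
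property (Proposition~\ref{prop:naive}), so we consider all possible
replacements for them. Say that a model structure is \emph{of folk type} when the
boundary inclusions of the globes are cofibrations, and every map with the right
lifting property against them is a weak equivalence. Strict $\omega$-categories
have one interchange law for each composition $\ast_i$. For $S\subseteq\N$, write
$\PCat_S$ for the category of precategories satisfying the laws indexed by $S$.

\begin{mainthm}\label{thm:A}
  If $m\notin S$, every model structure of folk type on $\PCat_S$ has
  $(m+2)$-truncated mapping spaces. In particular, every model structure of folk
  type on precategories has $2$-truncated mapping spaces.
\end{mainthm}

\noindent
Thus no such structure presents spaces, or $(\infty,n)$-categories for any~$n$.
Among all the theories $\PCat_S$, only the strict one has an untruncated folk
homotopy theory.

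For precategories we determine exactly what survives. Call a precategory
\emph{tame} when its invertible $2$-cells satisfy interchange with all cells, and
it has no coherent equivalence of dimension $\geq3$ other than identities
(Section~\ref{sec:tame} gives the precise definition). Tame precategories form a
reflective subcategory, with reflector~$L$, and have an elementary notion of
equivalence, which extends biequivalence of $2$-categories.

\begin{mainthm}\label{thm:B}
  There is a combinatorial model structure on precategories, with cofibrations
  generated by the boundary inclusions of the globes, such that:
  \begin{enumerate}
  \item[(i)] the cofibrant objects are exactly the free precategories on
    polygraphs;
  \item[(ii)] a map $F$ is a weak equivalence if and only if $LF$ is an
    equivalence;
  \item[(iii)] an object $X$ is fibrant if and only if $X\to LX$ is a trivial
    fibration;
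  \item[(iv)] its weak equivalences are weak equivalences in every model
    structure of folk type;
  \item[(v)] the inclusion of strict $2$-categories is right Quillen and
    homotopically fully faithful.
  \end{enumerate}
\end{mainthm}

\noindent
By (v), the bound $2$ in Theorem~\ref{thm:A} is attained.

\paragraph{Homotopy types of polygraphs.}
For a polygraph $X$, write $|X|$ for the classifying space of its category of
elements $\Plex/X$. If $\Plex$ were a weak test category, its classifying space
would be contractible and every homotopy type would be of the
form~$|X|$~\cite{Maltsiniotis}. Both properties fail.

\begin{mainthm}\label{thm:C}
  \leavevmode
  \begin{enumerate}
  \item[(i)] For every polygraph $X$, the product of two cohomology classes of
    $|X|$ of degrees $\geq2$ is zero, with coefficients in any ring.
  \item[(ii)] Every homotopy $2$-type is the $2$-type of some $|X|$, but
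    $K(\Z,2)$ is not the $3$-type of any~$|X|$.
  \item[(iii)] The sphere $S^3$ is a homotopy retract of the classifying space
    of $\Plex$.
  \end{enumerate}
  In particular, $\Plex$ is not a weak test category.
\end{mainthm}

\paragraph{The source of the obstructions.}
In a precategory, nothing relates a cell $u$ to its whiskering $a\ast_0u$, even
when the $1$-cell $a$ is isomorphic to an identity. To prove
Theorem~\ref{thm:A}, we use this freedom to let $a$ act by a deck transformation.
Any given loop of higher cells then becomes the monodromy of a homotopically
trivial $1$-cell, and has to vanish. For Theorem~\ref{thm:C}, we show that a
generator can never change its horizontal position inside a plex. These positions
form a cocycle on the shape category, which constrains all classifying spaces.

\paragraph{Earlier work.}
Henry~\cite{HenryMin}, extending work of Cisinski~\cite{Cisinski}, proved that a
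tractable class of cofibrations always has a minimal model structure. This gives
the existence and minimality in Theorem~\ref{thm:B} abstractly. Our contribution
is to compute this structure. We use Lack's model structure on
$2$-categories~\cite{Lack02,Lack04}; Lack also considered the folk cofibrations of
sesquicategories in his study of Gray categories~\cite{Lack11}. The proof of
Theorem~\ref{thm:B}(i) adapts M\'etayer's argument for strict
categories~\cite{Metayer}, and the notion of central cell comes from premonoidal
categories~\cite{PR}.

Theorem~\ref{thm:C} contrasts with the positive results for regular
polygraphs~\cite{HenryReg} and diagrammatic sets~\cite{CH}. Our threshold is the
same as in Simpson's theorem on strict $3$-groupoids~\cite{Simpson}, but the cause
is different. Strict categories still account for Eilenberg--Mac\,Lane spaces of
all degrees, whereas here $K(\Z,3)$ becomes a point (Example~\ref{ex:K3}). Our
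results do not concern precategories equipped with interchangers, such as Gray
categories, nor weak equivalences of Thomason type, which were recently treated
for strict categories in~\cite{Thomason}.

\paragraph{Plan of the paper.}
We first set up the minimal model structures and identify the cofibrant
precategories (Section~\ref{sec:prelim}), and then prove Theorem~\ref{thm:A}
(Section~\ref{sec:collapse}). We introduce tame precategories
(Section~\ref{sec:tame}) and use them to prove Theorem~\ref{thm:B}
(Section~\ref{sec:minimal}). The proof of Theorem~\ref{thm:C}
(Section~\ref{sec:plexes}) is independent of these results. We end with two
questions (Section~\ref{sec:open}).

\section{Precategories and their model structures}
\label{sec:prelim}
This section fixes notation, recalls Henry's theorem, and deals with two
elementary parts of the first question.

\paragraph{Precategories.}
Precategory always means $\omega$-precategory in the sense of~\cite{FM}. This is
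a globular set with identities and composites $u\ast_iv$, written in diagrammatic
order and defined for $i$-composable cells when the smaller of their dimensions is
$i+1$. Compositions are unital and associative, and lower compositions distribute
over higher ones. We write $\PCat$ for the category of precategories and
prefunctors, and $1$ for its terminal object. Categories and strict $2$-categories
are regarded as precategories whose higher cells are identities.

The cells of $X$ with $0$-source $x$ and $0$-target $y$ form a precategory
$X(x,y)$, with dimensions lowered by one. The axioms say precisely that a
precategory consists of a category $X_{\leq1}$ and a functor
\[
  X(-,-)\colon X_{\leq1}^{\mathrm{op}}\times X_{\leq1}\to\PCat
\]
which on sets of objects is the hom functor~\cite[Section~2]{Araujo}. A pair
$(l,r)$ acts by the whiskering $u\mapsto l\ast_0u\ast_0r$, which we abbreviate as
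$lur$. By iteration, two parallel $(k-1)$-cells $s,t$ determine a \emph{$k$-fold
  hom} $X(s,t)$, whose objects are the $k$-cells $s\to t$. The $0$-fold hom is $X$
itself. The $2$-fold homs $X(f,g)$ are called \emph{$2$-homs}.

\paragraph{Interchange laws.}
A $2$-cell $\alpha\colon f\Rightarrow f'\colon x\to y$ is \emph{central} when
\begin{equation}\label{eq:central}
  (\alpha g)\ast_1(f'u)=(fu)\ast_1(\alpha g')
\end{equation}
for all $g,g'\colon y\to z$ and all cells $u$ of $X(g,g')$, and the mirror
equation holds for cells with $0$-target~$x$. The \emph{$i$-th interchange law}
says that all $2$-cells of all $i$-fold homs are central. Imposing these laws for
$i\in S$ defines a full subcategory $\PCat_S$ of $\PCat$, which is locally
finitely presentable. We have $\PCat_\emptyset=\PCat$, and $\PCat_\N$ is the
category of strict $\omega$-categories~\cite[Section~8]{Makkai}.

The homs of an object of $\PCat_S$ lie in $\PCat_{S'}$, where
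$S'=\{i\mid i+1\in S\}$. The \emph{suspension} $\Sigma C$ of $C\in\PCat_{S'}$ has
objects $0$ and $1$, with $\Sigma C(0,1)=C$, terminal endo-homs and
$\Sigma C(1,0)=\emptyset$. As a functor to bipointed objects of $\PCat_S$, it is
left adjoint to $(X,x,y)\mapsto X(x,y)$. The globes and their boundaries are
$D^k=\Sigma^k1$ and $\partial D^k=\Sigma^k\emptyset$.

\paragraph{Minimal model structures.}
Unless stated otherwise, \emph{cofibrations} and \emph{trivial fibrations} are
those generated by the inclusions $\partial D^k\to D^k$. A trivial fibration is
thus a map which is surjective on objects and induces surjections on the objects
of all iterated homs. Any map from a globular set lifts along a trivial fibration;
in particular, composable families of cells lift. A precategory $E$ is
\emph{contractible} when $E\to1$ is a trivial fibration.

A \emph{localizer} is a class $\cW$ of maps which has the two-out-of-three
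property and contains the trivial fibrations, and such that the cofibrations in
$\cW$ are closed under pushout and transfinite composition. Since the
$\partial D^k$ are cofibrant, the following result applies to each $\PCat_S$.

\begin{theo}[{\cite[Section~1]{HenryMin}}]\label{thm:henry}
  Consider a locally presentable category with a set of generating cofibrations
  whose domains are cofibrant. There is a smallest localizer $\Wmin$, and it is
  the class of weak equivalences of a combinatorial model structure with the given
  cofibrations.
\end{theo}

\noindent
We always equip $\PCat_S$ with this \emph{minimal} model structure, and write
$\Map$ for its derived mapping spaces. The weak equivalences of a model structure
of folk type form a localizer. They therefore contain $\Wmin$, which is
Theorem~\ref{thm:B}(iv).

\begin{lem}\label{lem:susp}
  The functor $\Sigma$ preserves cofibrations and weak equivalences. Consequently,
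  if $X$ is fibrant and $X(s,t)$ is a $k$-fold hom, then:
  \begin{enumerate}
  \item[(a)] $X(s,t)$ is fibrant;
  \item[(b)] if $X\xrightarrow{\delta}\Gamma X\to X\times X$ is a path object,
    then $\Gamma X(\delta s,\delta t)$ is a path object for $X(s,t)$;
  \item[(c)] for $C$ cofibrant, $\Map(C,X(s,t))$ is the homotopy fibre of
    $\Map(\Sigma^kC,X)\to\Map(\partial D^k,X)$ over $(s,t)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The functor $\Sigma$ preserves connected colimits, generating cofibrations and
  trivial fibrations. Hence it preserves cofibrations and $\Sigma^{-1}\Wmin$ is a
  localizer, which must contain $\Wmin$. So $\Sigma^k$ is a left Quillen functor
  to objects under $\partial D^k$, with right adjoint $(X,s,t)\mapsto X(s,t)$. The
  three statements follow.
\end{proof}

\paragraph{The expected weak equivalences.}
Following the strict case, \cite{FM} defines equivalence of cells coinductively,
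and considers the prefunctors which are surjective up to equivalence on objects
and on the objects of all iterated homs. Call them \emph{naive equivalences}.

\begin{prop}\label{prop:naive}
  Naive equivalences do not have the two-out-of-three property, even between
  sesquicategories.
\end{prop}
\begin{proof}
  Consider the category generated by $e\colon x\to y$ and $d\colon y\to x$ with
  $ed=\id_x$, and put $a=de$. Make it into a sesquicategory $C$ as follows. The
  hom $C(y,y)$ is a connected groupoid with objects $\id_y$ and $a$ and with
  automorphism group $\Z/2$. The three other homs are terminal. Whiskering by
  $(l,r)$ is constant unless $l$ and $r$ are identities. This is functorial,
  because $\id_y$ has no nontrivial factorization.

  The cell $e$ is an equivalence and $C(x,x)=1$, so $x\colon1\to C$ is a naive
  equivalence. So is the composite $1\to C\to1$. But $C\to1$ is not, since no
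  $3$-cell connects the two automorphisms of $\id_y$.
\end{proof}

\noindent
Whiskering by $e$ identifies these two automorphisms, so $C$ is also a
counterexample to the weak division property considered in~\cite[Section~8]{FM}.

\paragraph{Cofibrant precategories.}
Write $P^*$ for the free precategory on a polygraph $P$, and $P_n$ for its set of
$n$-generators. By~\cite[Section~2]{FM}, each $n$-cell of $P^*$ has a unique
normal form $E_1[g_1]\ast_{n-1}\cdots\ast_{n-1}E_k[g_k]$, with $k=0$ for
identities. Here $g_j\in P_n$, and each \emph{context} $E_j$ whiskers successively
on both sides by $i$-cells, for $i=1,\dots,n-1$.

\begin{prop}\label{prop:cofibrant}
  A precategory is cofibrant if and only if it is free on a polygraph.
\end{prop}
\begin{proof}
  Free precategories are cell complexes, and every precategory receives a trivial
  fibration from a free one. It therefore suffices to show that the image $R$ of
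  an idempotent $h\colon P^*\to P^*$ is free. This is clear in dimension $0$.
  Suppose that $R$ has been identified with some $Q^*$ in dimensions $<n$.

  Let $M$ be the endomorphism of the free commutative monoid on $P_n$ which sends
  $g$ to the sum of the generators in the normal form of $h(g)$. It is idempotent.
  Let $N$ be the set of $g$ with $Mg=0$. Modulo $N$, the map $M$ kills no
  generator, so it does not decrease total degree. Since it fixes $Mg$, it
  permutes the generators of $Mg$ outside $N$, and being idempotent it fixes them.
  Let $Q_n$ be the set of $g\notin N$ with $Mg=g$ modulo $N$. We have shown that
  every $h(g)$ involves only $n$-generators in $N\cup Q_n$.

  For $g\in Q_n$, we can write $h(g)=p\ast_{n-1}E[g]\ast_{n-1}q$, where the
  $n$-generators of $p$ and $q$ lie in~$N$. Applying $h$ gives
  $h(g)=(hE)[h(g)]$. When contexts are composed, the numbers of $i$-generators in
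  their $i$-dimensional whiskers add up. By uniqueness of normal forms, all
  whiskers of $hE$ are therefore identities.

  Extend $Q$ by the generators $g\in Q_n$, with the boundary of $h(g)$, and define
  $\kappa\colon Q^*\to P^*$ by $\kappa(g)=h(g)$. Define $\rho\colon P^*\to Q^*$ in
  dimensions $\leq n$ as follows. It is $h$ on lower cells, it sends $g\in Q_n$ to
  $g$, it sends the elements of $N$ to identities, and it sends any other $g$ to
  $\rho(h(g))$, which is already defined. Then $\kappa\rho=h$, and
  $\rho\kappa(g)=(hE)[g]=g$ for $g\in Q_n$. Hence $\kappa$ identifies $Q^*$ with
  $R$ in dimensions $\leq n$.
\end{proof}

\section{Every interchange law is needed}
\label{sec:collapse}
We now prove Theorem~\ref{thm:A}. The first step holds in any model category: a
self-homotopy is the monodromy of a deck transformation. We write
$\varepsilon\colon\Cyl C\to C$ for a cylinder object.

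\begin{lem}\label{lem:deck}
  Let $C$ be cofibrant, let $Z$ be fibrant, and let $H\colon\Cyl C\to Z$ be a
  homotopy from a map $F$ to itself. There are a trivial fibration
  $p\colon Y\to C$, maps $q\colon Y\to Z$, $i\colon C\to Y$ and
  $\varphi\colon Y\to Y$, and a homotopy $\tilde H\colon\Cyl C\to Y$ from $i$ to
  $\varphi i$, such that
  \[
    (p,q)\,i=(\id,F),\qquad (p,q)\,\varphi=(p,q),\qquad
    (p,q)\,\tilde H=(\varepsilon,H).
  \]
\end{lem}
\begin{proof}
  Factor $(\id,F)\colon C\to C\times Z$ as a trivial cofibration $i$ followed by a
  fibration $(p,q)$. Then $p$ is a fibration and a weak equivalence. Lift
  $(\varepsilon,H)$ to a homotopy $\tilde H$ starting at $i$. Its other end $i'$
  also lies over $(\id,F)$. Lifting $i$ against $(p,q)$ gives an endomorphism
  $\varphi$ over $C\times Z$ with $\varphi i=i'$.
\end{proof}

\begin{theo}\label{thm:collapse}
  Suppose that $0\notin S$. Let $X\in\PCat_S$ be fibrant and let
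  $f,g\colon x\to y$ be $1$-cells of $X$. Then $\Map(C,X(f,g))$ is homotopy
  discrete for every cofibrant $C$.
\end{theo}
\begin{proof}
  Put $Z=X(f,g)$. The group $\pi_{k+1}\Map(C,Z)$ embeds in
  $\pi_1\Map(C\otimes S^k,Z)$, so it suffices to show that fundamental groups
  vanish, for all $C$ and all base points. Let $H$ be a self-homotopy of
  $F\colon C\to Z$, and apply Lemma~\ref{lem:deck}. We write
  $\hat F\colon\Sigma^2C\to X$ for the transpose of $F$, and
  $f_0,g_0\colon0\to1$ for the two nontrivial $1$-cells of $\Sigma^2C$.

  \emph{A precategory in which whiskering acts by $\varphi$.}
  Let $T_{\leq1}$ be the free category on $a\colon0\to0$ and
  $f_0,g_0\colon0\to1$, and put $f_n=a^nf_0$ and $g_n=a^ng_0$. Let $T(0,0)$ be the
  category with exactly one arrow between any two powers of $a$. Let $T(1,1)=1$
  and $T(1,0)=\emptyset$. Define $T(0,1)$ by
  \[
    T(f_m,f_n)=T(g_m,g_n)=1,\qquad T(f_m,g_n)=Y,\qquad T(g_m,f_n)=\emptyset,
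  \]
  where composition with a cell of a terminal hom is the identity of $Y$.
  Whiskering by $a$ on $T(0,1)$ is given by
  \[
    \varphi\colon Y=T(f_m,g_n)\longrightarrow T(f_{m+1},g_{n+1})=Y .
  \]
  All whiskerings of $T(0,0)$ and $T(1,1)$ are determined by their effect on
  objects. This defines a functor $T(-,-)$, hence a precategory $T$. Its homs
  satisfy the $0$-th interchange law, and its $2$-homs are $\emptyset$, $1$ or
  $Y$. Since $0\notin S$, we have $T\in\PCat_S$.

  As $p$ and $q$ are invariant under $\varphi$, they induce prefunctors
  $\hat p\colon T\to\Sigma^2C$ and $\hat q\colon T\to X$ which send $a$ and all
  cells of $T(0,0)$ to identities. The map $\hat p$ is a trivial fibration. It has
  a section $s$, given by $i\colon C\to Y=T(f_0,g_0)$, and $\hat qs=\hat F$.

  \emph{The maps $\hat q$ and $\hat F\hat p$ are homotopic.}
  The full sub-precategory $T_0$ of $T$ on the object $0$ is contractible. Factor
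  $1\to T_0$ as a cofibration $1\to E$ followed by a trivial fibration. Then
  $1\to E$ is a trivial cofibration. Glue $E$ to $\Sigma^2C$ at the object $0$ to
  obtain
  \[
    U=E\sqcup_1\Sigma^2C\longrightarrow T .
  \]
  This map is a weak equivalence, since both $s$ and $\Sigma^2C\to U$ are. Factor
  it as a trivial cofibration $U\to T'$ followed by a trivial fibration
  $\pi\colon T'\to T$. The maps $\hat q\pi$ and $\hat F\hat p\pi$ agree on $U$:
  both are constant on $E$ and equal to $\hat F$ on $\Sigma^2C$. Hence there is a
  right homotopy $K\colon T'\to\Gamma X$ between them which is constant on $U$.

  \emph{Both ends of $\tilde H$ lift to $U$.}
  The end $i$ lifts to the canonical map $C\to U(f_0,g_0)$. For the other end,
  choose in $E$ an endomorphism $\tilde a$ of the base point lying over $a$, and
  $2$-cells $\alpha\colon\id\Rightarrow\tilde a$ and
  $\alpha'\colon\tilde a\Rightarrow\id$. The formula
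  \[
    c\longmapsto(\alpha f_0)\ast_1(\tilde a\,c)\ast_1(\alpha'g_0)
  \]
  is a composite of whiskerings, so it defines a prefunctor $C\to U(f_0,g_0)$. By
  construction of $T$, this prefunctor lies over $\varphi i$.

  Since $T'(f_0,g_0)\to Y$ is a trivial fibration, $\tilde H$ lifts to a map
  $\Cyl C\to T'(f_0,g_0)$ with these two ends. Composing with $K$ gives a map from
  $\Cyl C$ to $\Gamma X(\delta f,\delta g)$, which is a path object for $Z$ by
  Lemma~\ref{lem:susp}. This is a homotopy from $q\tilde H=H$ to
  $Fp\tilde H=F\varepsilon$, and it is constant on $C\sqcup C$. So the loop $H$ is
  trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  We start with the minimal model structure. Let $X$ be fibrant. We show that, for
  each $j$-fold hom $Z$ of $X$ and each cofibrant $C$, the space $\Map(C,Z)$ is
  $\max(m+2-j,0)$-truncated. For $j=m+2$, this is Theorem~\ref{thm:collapse}
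  applied to the $m$-fold homs of $X$. For larger $j$ it follows by
  Lemma~\ref{lem:susp}(c). For smaller $j$ we use descending induction. Suppose
  that the claim holds for all deeper homs, and put $t=m+1-j$.

  Let $A\to B$ be a relative cell complex, with $A$ cofibrant. By
  Lemma~\ref{lem:susp}(c), the homotopy fibres of $\Map(B,Z)\to\Map(A,Z)$ are
  built, by extensions and limits of towers, from spaces $\Map(1,Z')$, where $Z'$
  is a $k$-fold hom of $Z$ and $k$ is the dimension of an attached cell. These
  operations preserve truncatedness.

  Apply this to a cylinder $\partial D^1\to\Cyl1$, built with cells of dimension
  $\geq1$ only. The fibres are the path spaces of $\Map(1,Z)$, and we find that
  they are $t$-truncated. So $\Map(1,Z)$ is $(t+1)$-truncated. Applying the same
  observation with $A=\emptyset$, and passing to retracts, shows that $\Map(C,Z)$
  is $(t+1)$-truncated for all cofibrant $C$. The case $j=0$ is the theorem for
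  the minimal structure.

  Now take any model structure of folk type. The identity is a left Quillen
  functor from the minimal structure to it, and every object is weakly equivalent
  to one which is cofibrant in the minimal structure. By adjunction, each of its
  mapping spaces is a mapping space of the minimal structure.
\end{proof}

\section{Tame precategories}
\label{sec:tame}
In this section and the next one, $S=\emptyset$. We introduce the precategories
which will represent all weak equivalence classes. Their main property is that
they can be transported along biequivalences of their underlying $2$-categories.

\paragraph{Rigid precategories.}
A precategory $Z$ is \emph{rigid} when every prefunctor from a contractible
precategory to an iterated hom of $Z$, including $Z$ itself, factors through $1$.

\begin{lem}\label{lem:rigid}
  Let $F\colon P\to Q$ be a trivial fibration and let $G\colon P\to Z$ be a
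  prefunctor, with $Z$ rigid. If $Fu=Fv$, then $Gu=Gv$.
\end{lem}
\begin{proof}
  The fibre of $F$ over an object is contractible, so $G$ is constant on it. This
  settles the case of objects, and we continue by induction on the dimension of
  $u$. Let $u$ and $v$ be cells of $P(x,y)$ and $P(x',y')$ respectively. Choose
  $1$-cells $l\colon x\to x'$ and $r\colon y'\to y$ over identities. They lie in
  fibres of $F$, so $G$ sends them to identities as well. We may therefore replace
  $v$ by $lvr$. We conclude by the induction hypothesis for the trivial fibration
  $P(x,y)\to Q(Fx,Fy)$ and the rigid precategory $Z(Gx,Gy)$.
\end{proof}

\paragraph{Tame precategories.}
A precategory is \emph{tame} when its $2$-homs are rigid and its invertible
$2$-cells are central. Invertibility is meant strictly. Every strict $2$-category
is tame, and a sesquicategory is tame exactly when its invertible $2$-cells are
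central.

Tameness is orthogonality to a set of maps. These are the quotient maps imposing
the centrality equations on their universal instances, and the maps
$\Sigma^kE\to D^k$ with $k\geq2$ and $E$ countable and contractible. (Any two
cells of a contractible precategory lie in a countable contractible
sub-precategory.) So the full subcategory $\Tame$ is
reflective~\cite[Section~1.C]{AR}, and we write $L$ for the reflector.

For a category $\cC$, let $\cosk\cC$ be the $2$-category with underlying category
$\cC$ and exactly one $2$-cell between any two parallel arrows. The functor
$\cosk$ is right adjoint to $X\mapsto X_{\leq1}$ and takes tame values. Hence $L$
does not change the underlying category.

\begin{lem}\label{lem:Linverts}
  The functor $L$ inverts every trivial fibration $F\colon P\to Q$ which is an
  isomorphism on underlying categories.
\end{lem}
\begin{proof}
  Let $G\colon P\to X$ with $X$ tame. By Lemma~\ref{lem:rigid} applied to the
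  $2$-homs, $G$ identifies any two cells with the same image under $F$. Since
  cells and composable pairs lift along $F$, the map $G$ factors uniquely
  through~$F$.
\end{proof}

A \emph{$(2,1)$-category} is a strict $2$-category whose $2$-cells are all
invertible. If $X$ is tame, its objects, $1$-cells and invertible $2$-cells form a
$(2,1)$-category $X^\flat$. The functor $(-)^\flat$ is right adjoint to the
inclusion of $(2,1)$-categories in $\Tame$. Thus a colimit of $(2,1)$-categories,
computed in $\TCat$, is also a colimit in $\Tame$.

A prefunctor $G\colon X\to Y$ between tame precategories is an \emph{equivalence}
when $G^\flat$ is a biequivalence and each map $X(f,g)\to Y(Gf,Gg)$ on $2$-homs is
an isomorphism. For $2$-categories, this is the notion of biequivalence.

\paragraph{Transport along biequivalences.}
Given a precategory $Y$ and a functor $F\colon\cC\to Y_{\leq1}$, let $F^{-1}Y$ be
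the precategory with underlying category $\cC$ and $2$-homs $Y(Ff,Fg)$. It is tame
if $Y$ is.

Let $\cA$ be a $(2,1)$-category. An \emph{$\cA$-precategory} is a precategory $X$
with a prefunctor $\iota\colon\cA\to X$ which is the identity on underlying
categories and sends $2$-cells to central $2$-cells. Morphisms are prefunctors
under $\cA$. For a $2$-functor $F\colon\cA\to\cB$, the construction $F^{-1}$ sends
$\cB$-precategories to $\cA$-precategories.

\begin{prop}\label{prop:transport}
  If $F\colon\cA\to\cB$ is a biequivalence of $(2,1)$-categories, then $F^{-1}$ is
  an equivalence from $\cB$-precategories to $\cA$-precategories.
\end{prop}
\begin{proof}
  We rewrite the definition in terms of categories $\cT_k(\cA)$ which are
  invariant under biequivalence. An object of $\cT_k(\cA)$ is a tuple
  $(f_0,\dots,f_k)$ of parallel $1$-cells. A morphism to $(f'_0,\dots,f'_k)$ is
  represented by $1$-cells $l,r$ and $2$-cells
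  $\alpha_j\colon lf_jr\Rightarrow f'_j$. We identify $(l,r,\alpha)$ with
  $(l',r',\alpha')$ when there are $\lambda\colon l\Rightarrow l'$ and
  $\rho\colon r\Rightarrow r'$ such that
  $\alpha_j=(\lambda f_j\rho)\ast_1\alpha'_j$ for all $j$. Morphisms compose by
  pasting. Selecting or repeating entries gives functors between these categories.

  The functor $\cT_k(\cA)\to\cT_k(\cB)$ is fully faithful, because $F$ is an
  equivalence on hom-groupoids. A morphism $(l,r,\alpha)$ is invertible when $l$
  and $r$ are isomorphic to identities. By two-out-of-six, it is therefore
  invertible whenever $l$ and $r$ are equivalences. Since $F$ is a biequivalence,
  every tuple in $\cB$ has such a morphism to a tuple in the image of $F$. So
  $\cT_k(\cA)\to\cT_k(\cB)$ is an equivalence.

  We claim that an $\cA$-precategory amounts to the following data:
  \begin{itemize}
  \item a functor $\Phi\colon\cT_1(\cA)\to\PCat$;
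  \item objects $\id_f$ of $\Phi(f,f)$, natural on $\cT_0(\cA)$;
  \item cells $u\ast_1v$ of $\Phi(f,h)$, for $u$ in $\Phi(f,g)$ and $v$ in
    $\Phi(g,h)$ with one of the two an object, prefunctorial in the other one and
    natural on $\cT_2(\cA)$;
  \end{itemize}
  subject to the unit and associativity laws for $\ast_1$. Given an
  $\cA$-precategory $X$, put $\Phi(f,g)=X(f,g)$ and
  \begin{equation}\label{eq:action}
    \Phi(l,r,\alpha_0,\alpha_1)(u)=\iota(\alpha_0)^{-1}\ast_1(lur)\ast_1\iota(\alpha_1).
  \end{equation}
  This respects the identification of morphisms exactly because the cells
  $\iota(\lambda)$ and $\iota(\rho)$ are central. Conversely, the data define
  precategories $X(x,y)$ with homs $\Phi(f,g)$, and the morphisms
  $(l,r,\id,\id)$ define whiskering. For $\gamma\colon f\Rightarrow g$, put
  $\iota(\gamma)=\Phi(\id,\id,\id_f,\gamma)(\id_f)$. Naturality of units and
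  composition, applied to $u=\id_f\ast_1u\ast_1\id_g$, gives~\eqref{eq:action}.
  Functoriality of $\Phi$ then shows that $\iota$ is a prefunctor, and the
  identification of morphisms shows that its $2$-cells are central. The two
  constructions are mutually inverse, also on morphisms.

  These data consist of one functor, natural transformations between functors
  derived from it on $\cT_0$ and $\cT_2$, and equalities of natural
  transformations on $\cT_1$ and $\cT_3$. The functor $F^{-1}$ restricts them
  along the equivalences $\cT_k(\cA)\to\cT_k(\cB)$, so it is an equivalence.
\end{proof}

\begin{coro}\label{cor:transport}
  \leavevmode
  \begin{enumerate}
  \item[(a)] Equivalences of tame precategories have the two-out-of-three
    property.
  \item[(b)] If $G\colon X\to D$ is an equivalence, then
    $D=X\sqcup_{X^\flat}D^\flat$ in $\Tame$.
  \item[(c)] If $X$ is tame and $F\colon X^\flat\to\cD$ is a biequivalence of
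    $(2,1)$-categories, then the map $X\to X\sqcup_{X^\flat}\cD$ in $\Tame$ is an
    equivalence, and $(-)^\flat$ sends it to $F$.
  \end{enumerate}
\end{coro}
\begin{proof}
  A prefunctor $G\colon X\to Y$ between tame precategories amounts to the
  $2$-functor $G^\flat$ and a morphism of $X^\flat$-precategories
  $X\to(G^\flat)^{-1}Y$. It is an equivalence when the first is a biequivalence
  and the second is invertible. So (a) holds because the functor of
  Proposition~\ref{prop:transport} reflects isomorphisms.

  For (b), a map $D\to Y$ consists of $K\colon D^\flat\to Y^\flat$ and a morphism
  $D\to K^{-1}Y$. By full faithfulness of $(G^\flat)^{-1}$, the latter corresponds
  to a morphism $X\to(KG^\flat)^{-1}Y$, that is, to a prefunctor $X\to Y$
  extending $KG^\flat$.

  For (c), write $X\cong F^{-1}D$ for a $\cD$-precategory $D$. Each pair $(f,g)$
  is isomorphic in $\cT_1(\cD)$ to a pair $(Ff_0,Fg_0)$. The resulting
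  isomorphisms~\eqref{eq:action} are compatible with $\iota$, with identities and
  with $\ast_1$. Hence $D(f,g)\cong X(f_0,g_0)$ is rigid, and $\iota$ is a
  bijection from the $2$-cells of $\cD$ to the invertible $2$-cells of $D$. In
  particular these are central. So $D$ is tame, $D^\flat=\cD$, and $X\to D$ is an
  equivalence. We conclude by~(b).
\end{proof}

\section{The universal folk model structure}
\label{sec:minimal}
We now compute the minimal model structure on $\PCat$. We first use
Theorem~\ref{thm:collapse} to show that fibrant objects are tame up to a trivial
fibration. We then show that nothing further collapses.

\paragraph{Fibrant objects.}
\begin{theo}\label{thm:fibrant}
  If $X$ is fibrant, then $X\to LX$ is a trivial fibration.
\end{theo}
\begin{proof}
  By Lemma~\ref{lem:Linverts}, it suffices to construct a trivial fibration
  $X\to\bar X$ which is the identity on underlying categories, with $\bar X$ tame.

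  Fix a path object $\Gamma X$. For a $2$-hom $Z=X(f,g)$, write $\Gamma Z$ for its
  path object $\Gamma X(\delta f,\delta g)$. For $k$-cells $u,v$ of $Z$, write
  $u\approx v$ when some cell of $\Gamma Z$ lies over $(u,v)$. This means that
  $u,v\colon D^k\to Z$ are homotopic, so it is an equivalence relation. On objects
  and $1$-cells of $X$, let $\approx$ be equality. The relation is compatible with
  sources, targets and identities, and we put $\bar X=X/{\approx}$.

  The projections $\Gamma Z\times_{Z\times Z}\Gamma Z\to\Gamma Z$ are fibrations.
  On applying $\Map(C,-)$, they become the projection from the free loop space of
  $\Map(C,Z)$. By Theorem~\ref{thm:collapse}, they are therefore trivial
  fibrations. This gives the following property.
  \begin{itemize}
  \item[($\star$)] Let $A\to B$ be a cofibration, and suppose that
    $w\colon B\to\Gamma Z$ and $w_0\colon A\to\Gamma Z$ induce the same map
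    $A\to Z\times Z$. Then $w_0$ extends to a map $B\to\Gamma Z$ with the same
    image as $w$ in $Z\times Z$.
  \end{itemize}

  \emph{The relation $\approx$ is compatible with composition.}
  Suppose that $u\approx u'$ and $v\approx v'$, and that $u\ast_iv$ and
  $u'\ast_iv'$ are defined. Choose witnesses in $\Gamma X$, using $\delta$ for
  $1$-cells. For $i\leq1$, the witnesses are composable. For $i\geq2$ they lie in
  the same $\Gamma Z$, and we make them composable by applying ($\star$) to the
  inclusion of a source face in a globe. Their composite witnesses
  $u\ast_iv\approx u'\ast_iv'$.

  \emph{The map $X\to\bar X$ is a trivial fibration.}
  The lifting condition is clear in dimensions $\leq2$. Let $u\colon s\to t$ be a
  cell of some $Z$, and let $s'\approx s$ and $t'\approx t$ be parallel. By
  ($\star$), we can choose parallel cells of $\Gamma Z$ over $(s,s')$ and
  $(t,t')$. The first projection $\Gamma Z\to Z$ is a trivial fibration, so $u$
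  lifts to a cell between them. Its second projection is a cell $s'\to t'$ related
  to $u$, as required. In particular, composable families of $\bar X$ lift to $X$.
  So the operations and the axioms descend, and $\bar X$ is a precategory.

  \emph{The $2$-homs of $\bar X$ are rigid.}
  Consider $\Sigma^kE\to\bar X(f,g)$ with $E$ contractible. We must show that this
  map factors through $D^k$. Replacing $E$ by a cofibrant cover, we can lift the
  map to $Z=X(f,g)$. Since $\Sigma^kE\to D^k$ is a weak equivalence between
  cofibrant objects and $Z$ is fibrant, the lift is homotopic to a map factoring
  through $D^k$. Homotopic maps become equal in $\bar X(f,g)$.

  \emph{Invertible $2$-cells of $\bar X$ are central.}
  Take $\alpha$ and $u$ as in~\eqref{eq:central}, with $\alpha$ invertible. Then
  $\alpha$ defines a map to $\bar X(x,y)$ from the free-standing isomorphism,
  which is contractible. Cover the latter by a contractible $E$ with a cofibration
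  $1\to E$. Lifting $\alpha$ and $u$ to $X$ gives a map
  \[
    V=\Sigma E\sqcup_1\Sigma D^k\longrightarrow X,
  \]
  where the target object of $\Sigma E$ is glued to the source object of
  $\Sigma D^k$. Let $V_0=\Sigma1\sqcup_1\Sigma D^k$. The inclusion $V_0\to V$ is a
  trivial cofibration, so its retraction $V\to V_0$ induced by $E\to1$ is a weak
  equivalence. Factor the retraction as a trivial cofibration $V\to V'$ followed
  by a trivial fibration, and extend $V\to X$ to $V'$. The two sides
  of~\eqref{eq:central} come from two cells of one $2$-hom of $V'$. These cells
  have the same image in $V_0$, where the lift of $\alpha$ becomes an identity. By
  Lemma~\ref{lem:rigid}, they have the same image in the rigid precategory
  $\bar X(fg,f'g')$. The mirror equation is proved in the same way.
\end{proof}

\paragraph{Weak equivalences.}
We use Lack's model structure on $\TCat$~\cite{Lack02,Lack04}. Its weak
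equivalences are the biequivalences. Its fibrations are the $2$-functors which
lift equivalences and invertible $2$-cells, so all objects are fibrant. Its
trivial fibrations are the locally fully faithful $2$-functors whose underlying
functor is full and surjective on objects.

Let $\cW$ be the class of prefunctors $F$ such that $LF$ is an equivalence.

\begin{lem}\label{lem:tfib}
  Trivial fibrations belong to $\cW$.
\end{lem}
\begin{proof}
  Let $F\colon P\to Q$ be a trivial fibration. Regard $\cQ=Q_{\leq1}$ as a
  $(2,1)$-category with only identity $2$-cells, and let $\cK=F^{-1}\cQ$. The
  projection $\cK\to\cQ$ is a biequivalence, which we also call $F$. The
  precategory $Q$ is a $\cQ$-precategory, so $\bar P=F^{-1}Q$ is a
  $\cK$-precategory. By Lemma~\ref{lem:Linverts} we have $LP=L\bar P$. This is a
  $\cK$-precategory as well, because its invertible $2$-cells are central.

  By Proposition~\ref{prop:transport}, the map $\bar P\to LP$ is the image under
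  $F^{-1}$ of a morphism $Q\to Y$ of $\cQ$-precategories. Since $F$ is full and
  surjective on objects, every $2$-hom of $Y$ and every instance of the centrality
  equations in $Y$ comes from $F^{-1}Y=LP$. So $Y$ is tame.

  Let $Q\to Y'$ be any morphism of $\cQ$-precategories with $Y'$ tame. Maps
  $Y\to Y'$ under $Q$ correspond to maps $L\bar P\to F^{-1}Y'$ under $\bar P$, and
  there is exactly one of these. As $LQ$ has the same universal property, $Y=LQ$.
  Thus $LF$ is the projection $F^{-1}LQ\to LQ$, which is an equivalence.
\end{proof}

\begin{lem}\label{lem:tcof}
  If $i\colon A\to B$ is a cofibration in $\cW$, then $(Li)^\flat$ is a trivial
  cofibration in $\TCat$, and $Li$ is a pushout of it in $\Tame$.
\end{lem}
\begin{proof}
  The functor $\cosk$ turns full functors which are surjective on objects into
  trivial fibrations. So $i_{\leq1}$ has the left lifting property against these
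  functors. It is the underlying functor of $(Li)^\flat$. In a lifting problem
  against a locally fully faithful $2$-functor, a lift on underlying categories
  extends uniquely to $2$-cells. Hence $(Li)^\flat$ is a cofibration. It is a
  biequivalence by hypothesis, and the last statement is
  Corollary~\ref{cor:transport}(b).
\end{proof}

\begin{prop}\label{prop:localizer}
  The class $\cW$ is a localizer.
\end{prop}
\begin{proof}
  It has the two-out-of-three property by Corollary~\ref{cor:transport}(a), and
  contains the trivial fibrations by Lemma~\ref{lem:tfib}.

  Let $C\to D$ be a pushout of a cofibration $i\colon A\to B$ in $\cW$. Let
  $(LC)^\flat\to\cD$ be the pushout of $(Li)^\flat$ along
  $(LA)^\flat\to(LC)^\flat$. By Lemma~\ref{lem:tcof}, it is a trivial cofibration
  and $LD=LC\sqcup_{(LC)^\flat}\cD$. So $LC\to LD$ is an equivalence by
  Corollary~\ref{cor:transport}(c).

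  Let $(C_\beta)$ be a continuous chain whose successor maps are cofibrations in
  $\cW$. We show by induction that $LC_0\to LC_\beta$ is an equivalence and that
  the chain $((LC_\beta)^\flat)$ is continuous. Only the case of a limit ordinal
  $\beta$ needs an argument. Let $\cD$ be the colimit of the $(LC_\gamma)^\flat$
  for $\gamma<\beta$. By Lemma~\ref{lem:tcof}, $(LC_0)^\flat\to\cD$ is a
  transfinite composite of trivial cofibrations. By
  Corollary~\ref{cor:transport}(b), each $LC_\gamma$ is the pushout of $LC_0$
  along $(LC_0)^\flat\to(LC_\gamma)^\flat$. Passing to the colimit gives
  $LC_\beta=LC_0\sqcup_{(LC_0)^\flat}\cD$, and Corollary~\ref{cor:transport}(c)
  proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  We take the minimal model structure. Part (i) is
  Proposition~\ref{prop:cofibrant}, and (iv) was observed after
  Theorem~\ref{thm:henry}. By Proposition~\ref{prop:localizer} we have
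  $\Wmin\subseteq\cW$.

  Let $p$ be a map of tame precategories such that $p^\flat$ is a fibration in
  $\TCat$. By Lemma~\ref{lem:tcof}, a lifting problem of a trivial cofibration $i$
  against $p$ reduces to a lifting problem of $(Li)^\flat$ against $p^\flat$. So
  $p$ is a fibration. In particular, tame precategories are fibrant. Together with
  Theorem~\ref{thm:fibrant}, this proves (iii).

  Next, we show that an equivalence $G\colon X\to Y$ of tame precategories lies in
  $\Wmin$. In $\TCat$, factor $(\id,G^\flat)$ as a trivial cofibration
  $X^\flat\to\cP$ followed by a fibration $\cP\to X^\flat\times Y^\flat$. Both
  projections from $\cP$ are trivial fibrations, so $\cP$ is a $(2,1)$-category.
  Let $P=X\sqcup_{X^\flat}\cP$ in $\Tame$. By Corollary~\ref{cor:transport}, the
  induced maps $P\to X$ and $P\to Y$ are equivalences extending these projections.
  Hence they are trivial fibrations. The map $G$ is a section of the first
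  followed by the second, so $G\in\Wmin$.

  Now let $C$ be any precategory and $C\to X$ a fibrant replacement. The map
  $LC\to LX$ is an equivalence because $\Wmin\subseteq\cW$, so it lies in $\Wmin$.
  So does $X\to LX$, by Theorem~\ref{thm:fibrant}. By two-out-of-three, $C\to LC$
  lies in $\Wmin$. Therefore $F\in\cW$ implies $LF\in\Wmin$ and then $F\in\Wmin$,
  which proves~(ii).

  For (v), the inclusion $\TCat\to\PCat$ has a left adjoint $\tau$. It preserves
  trivial fibrations, and it preserves fibrations by the criterion above. Let $X$
  be a $2$-category and $C\to X$ a cofibrant replacement in $\PCat$. Then
  $LC\to X$ is an equivalence, so $LC$ is an inverse image of $X$ and is itself a
  $2$-category. Thus $\tau C=LC$, and the derived counit $\tau C\to X$ is a
  biequivalence.
\end{proof}

\begin{example}\label{ex:K3}
  Let $X$ be the strict $3$-groupoid with one cell in each dimension $\leq2$ and
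  with $\Z$ as its group of $3$-cells. It models $K(\Z,3)$. Its only $2$-hom is
  the one-object groupoid $\Z$, which is covered by a contractible groupoid. Hence
  $LX=1$, and $X\to1$ is a weak equivalence in every model structure of folk type
  on $\PCat$. On the other hand, $2$-groupoids model all homotopy
  $2$-types~\cite{MS}, and these are retained by Theorem~\ref{thm:B}(v).
\end{example}

\section{Plexes do not form a weak test category}
\label{sec:plexes}
We turn to the second question. We use the following facts
from~\cite[Sections~5 and~6]{FM}. Polygraphs are the presheaves on $\Plex$. Each
plex $U$ has a distinguished top generator $g_U$, and each generator of a
polygraph $X$ is the image of $g_U$ under a unique map $U\to X$, for a unique
$U\in\Plex$. More generally, each cell has a universal shape, its
\emph{polyplex}. The polyplex of a composite is obtained by gluing those of its
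factors along their common boundary. The plex of a generator $s\to t$ is obtained
by gluing the polyplexes of $s$ and $t$ along their sources and along their
targets, and adding the top generator.

\paragraph{Horizontal positions.}
Let $X$ be a polygraph with a chosen $0$-generator $o$. An \emph{offset} for a
cell $u$ of $X^*$ is a $1$-cell from $o$ to the $0$-source of $u$. We construct a
polygraph in which each generator of dimension $\geq2$ remembers an offset.

\begin{lem}\label{lem:offset}
  There are a polygraph $\tilde X$ and a morphism $\pi\colon\tilde X\to X$, which
  is the identity in dimensions $\leq1$, and cells $u^l$ of $\tilde X^*$ over $u$,
  for all cells $u$ with offset $l$, with the following properties. The generators
  of $\tilde X$ of dimension $\geq2$ are the $g^l$, in bijection with the pairs of
  such a generator $g$ of $X$ and an offset $l$. The operation $(-)^l$ commutes
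  with identities, with boundaries of positive dimension, and with $\ast_i$ for
  $i\geq1$. For $1$-cells $f$, it satisfies
  \[
    (f\ast_0u)^l=f\ast_0u^{lf},\qquad (u\ast_0f)^l=u^l\ast_0f .
  \]
  Moreover, a morphism $j\colon X\to Y$ together with a $1$-cell
  $m\colon o_Y\to j(o_X)$ induces a morphism $\tilde\jmath\colon\tilde X\to\tilde Y$
  with $\tilde\jmath(u^l)=(ju)^{m\,j(l)}$.
\end{lem}
\begin{proof}
  We use induction on the dimension $n\geq2$. For each $n$-generator
  $g\colon s\to t$ with offset $l$, add a generator $g^l\colon s^l\to t^l$. Define
  a precategory $C$ with underlying category $X^*_{\leq1}$ as follows. A cell of
  $C(x,y)$ is a cell $u$ of $X^*(x,y)$ together with a family $(v_l)$ of cells of
  $\tilde X^*(x,y)$ over $u$, indexed by all $l\colon o\to x$. The operations of
  $C(x,y)$ are computed componentwise. Whiskering by $(f,f')$ sends $(v_l)$ to the
  family $(f\,v_{lf}\,f')_l$, which is functorial. By freeness, the families
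  $(g^l)_l$ extend the section of $C\to X^*$ already constructed below dimension
  $n$. The extension is $u\mapsto(u^l)_l$, and the formulas say that it is a
  prefunctor. The last statement defines $\tilde\jmath$ on generators, and holds
  for all cells by induction on the dimension and on an expression for $u$.
\end{proof}

Let $\Plex_{\leq1}$ and $\Plex_{\geq2}$ be the full subcategories of plexes of
dimension $\leq1$ and $\geq2$. There is no morphism from the second to the first.
We point each $U\in\Plex_{\geq2}$ at the $0$-source $o_U$ of $g_U$.

\begin{prop}\label{prop:cocycle}
  Each morphism $j\colon U\to V$ in $\Plex_{\geq2}$ determines a $1$-cell
  $\lambda(j)\colon o_V\to j(o_U)$ of $V^*$, such that $\lambda(\id)$ is an
  identity and
  \[
    \lambda(jk)=\lambda(j)\ast_0j(\lambda(k)).
  \]
\end{prop}
\begin{proof}
  The generator $g_U^{\id}$ of $\tilde U$ lies over $g_U$. It is therefore the
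  image of $g_U$ under a unique section $\sigma_U\colon U\to\tilde U$ of $\pi$.
  Define $\lambda(j)$ by $\sigma_V(jg_U)=(jg_U)^{\lambda(j)}$, and form
  $\tilde\jmath$ using $m=\lambda(j)$. The maps $\sigma_Vj$ and
  $\tilde\jmath\sigma_U$ agree on $g_U$, so they are equal. For $k\colon W\to U$,
  evaluating them at $kg_W$ gives the formula.
\end{proof}

\paragraph{Classifying spaces of polygraphs.}
For a polygraph $X$, let $\cC=\Plex/X$, and let $\cC_{\leq1}$ and $\cC_{\geq2}$ be
its full subcategories lying over $\Plex_{\leq1}$ and $\Plex_{\geq2}$. The
classifying space $B\cC_{\leq1}$ is the underlying graph of $X$, with subdivided
edges.

\begin{theo}\label{thm:cover}
  The space $|X|=B\cC$ is the union of two open sets, each of whose inclusions
  factors up to homotopy through the graph $B\cC_{\leq1}$.
\end{theo}
\begin{proof}
  The partition of $\cC$ defines a functor $\cC\to\{0<1\}$, hence a map
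  $B\cC\to[0,1]$. The preimages of $[0,1)$ and $(0,1]$ deformation retract onto
  $B\cC_{\leq1}$ and $B\cC_{\geq2}$. It remains to factor the inclusion of
  $B\cC_{\geq2}$ through the graph.

  For $U\in\Plex_{\geq2}$, let $\Tr(U)$ be the tree of paths from $o_U$. This is
  the $1$-polygraph whose vertices are the $1$-cells $l$ of $U^*$ with source
  $o_U$, with an edge $l\to lf$ for each $1$-generator $f$ that can follow $l$.
  Taking the endpoint of a path and the label of an edge defines a morphism
  $\Tr(U)\to U$. By Proposition~\ref{prop:cocycle}, the formula
  $l\mapsto\lambda(j)\ast_0j(l)$ makes $\Tr$ a functor on $\Plex_{\geq2}$, and the
  morphism $\Tr(U)\to U$ is natural.

  Let $\cD$ be the Grothendieck construction of the functor
  $(U\to X)\mapsto\Plex/\Tr(U)$ on $\cC_{\geq2}$. The projection
  $\cD\to\cC_{\geq2}$ is an opfibration whose fibres have trees as classifying
  spaces. By Quillen's Theorem~A~\cite{Quillen}, it is a homotopy equivalence. An
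  object of $\cD$ is a pair of maps $U\to X$ and $W\to\Tr(U)$, with
  $W\in\Plex_{\leq1}$. Sending it to the composite $W\to\Tr(U)\to U\to X$ defines
  a functor $\cD\to\cC_{\leq1}$. The maps $W\to U$ form a natural transformation
  from $\cD\to\cC_{\leq1}\subseteq\cC$ to $\cD\to\cC_{\geq2}\subseteq\cC$. This
  gives the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
  (i) A class of degree $\geq2$ vanishes on a graph, hence on both open sets of
  Theorem~\ref{thm:cover}. Given two such classes, lift the first to cohomology
  relative to one open set, and the second to cohomology relative to the other.
  Their product comes from $H^*(|X|,|X|)=0$.

  (ii) Every $2$-type is that of a simplicial complex of dimension $\leq3$. Order
  its vertices, and define a polygraph $X$ whose generators are the simplices,
  with boundaries
  \begin{gather*}
    [01]\colon[0]\to[1],\qquad [012]\colon[02]\Rightarrow[01][12],\\
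    [0123]\colon[023]\ast_1([012]\ast_0[23])\Rrightarrow[013]\ast_1([01]\ast_0[123]).
  \end{gather*}
  By the gluing description of plexes, the plex of each generator is the
  sub-polygraph of its faces. So $\Plex/X$ is the poset of simplices, and $|X|$ is
  the given complex.

  If some $|X|$ had the $3$-type of $K(\Z,2)$, there would be a $4$-connected map
  $|X|\to K(\Z,2)$. It would be injective on $H^4$, so the generator of
  $H^2(|X|;\Z)$ would have nonzero square. This contradicts~(i).

  (iii) Regard $\N$ as a category with one object, and write $\star$ for the join
  of categories. By Proposition~\ref{prop:cocycle}, the length of $\lambda(j)$ is
  a functor $\Plex_{\geq2}\to\N$. It extends to a functor
  \[
    \ell\colon\Plex\longrightarrow\Plex_{\leq1}\star\N .
  \]
  The category $\Plex_{\leq1}$ consists of two parallel arrows, so the target has
  classifying space $S^1*S^1\simeq S^3$. Consider the polygraph $X$ with the four
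  generators
  \[
    x,\qquad a\colon x\to x,\qquad \alpha\colon a\Rightarrow\id_x,\qquad
    c\colon\alpha\ast_0a\Rrightarrow a\ast_0\alpha .
  \]
  The plex of $\alpha$ has one $0$-generator and one $1$-generator. For the plex
  of $c$, we glue a polyplex $\alpha_1\ast_0a_2\colon a_1a_2\Rightarrow a_2$ to a
  polyplex $a_3\ast_0\alpha_2\colon a_3a_4\Rightarrow a_3$. The sources give
  $a_1=a_3$ and $a_2=a_4$, and the targets give $a_2=a_3$. So this plex also has
  one $0$-generator and one $1$-generator, and it has two $2$-generators
  $\alpha_1$ and $\alpha_2$. Therefore
  \[
    \Plex/X=(x\rightrightarrows a)\star(\alpha\rightrightarrows c).
  \]
  The section $\sigma$ sends the boundary of $c$ to
  $\alpha_1^{\id}\ast_0a$ and $a\ast_0\alpha_2^{a}$. So $\ell$ sends the two
  arrows $\alpha\rightrightarrows c$ to $0$ and $1$. The composite
  $\Plex/X\to\Plex\to\Plex_{\leq1}\star\N$ is thus the join of an isomorphism with
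  a functor inducing a homotopy equivalence of circles. Hence
  $S^3\simeq|X|\to B\Plex\to S^3$ is a homotopy equivalence.
\end{proof}

\begin{rem}
  By (i), no polygraph has the homotopy type of $\mathbb{CP}^2$, $S^2\times S^2$
  or the $4$-torus. The same holds for every subclass of polygraphs, so
  restricting the allowed shapes cannot help. By (iii), $\Plex$ has no
  d\'ecalage at all, since a d\'ecalage would connect the identity functor to a
  constant one by natural transformations. The failure of the cone construction
  attempted in~\cite[Section~8]{FM} is therefore unavoidable.
\end{rem}

\section{Toward theories with weak interchange}
\label{sec:open}
Both obstructions come from the absence of any comparison between the two sides
of~\eqref{eq:central}. We mention two settings where such a comparison is
available and which our arguments do not address.

\paragraph{Plexes for weak categories.}
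Computads for weak $\omega$-categories also form a presheaf
category~\cite{DFMRV}. Their coherence cells let a generator move past other
cells, so the construction of Lemma~\ref{lem:offset} has no evident analogue. Is
their shape category a weak test category?

\paragraph{Interchange for equivalences only.}
Forest and Mimram suggest imposing interchange on a restricted class of cells.
Theorem~\ref{thm:A} shows that a restriction by dimension always truncates the
folk homotopy theory. Theorem~\ref{thm:B} shows that, in low dimensions, the cells
which must be central are the invertible ones. Do the precategories in which all
reversible cells of all iterated homs are central carry an untruncated folk model
structure?

\end{document}
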